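\documentstyle[aps,preprint]{revtex}

\begin{document}
\title{Exact attack tolerance of growing scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Networks grown by preferential attachment withstand random failures, yet they break apart when their most connected nodes are removed\cite{ajb}. This vulnerability was found in simulations, and the exact results obtained since alter either the network or the attack: the links are rewired at random, or the attacker removes the oldest nodes instead of the most connected ones. Here we solve the original problem. For every degree exponent $\gamma>2$, we prove that the response to removing the most connected fraction $f$ of the nodes is controlled by one number $\nu(f)$, determined by an explicit first-order differential equation. If each remaining node then stays functional with probability $p$, a giant cluster exists if and only if $p\nu(f)>1$. We obtain its size and show that its average path length is asymptotic to $\ln N/\ln[p\nu(f)]$, where $N$ is the number of nodes. For the Barab\'asi-Albert network of mean degree four, the critical fraction lies between $0.145$ and $0.152$. This is below both the simulation estimate $0.18$ and the value $0.17$ given by the theory of uncorrelated networks.}

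\newpage

Albert, Jeong and Barab\'asi\cite{ajb} followed two quantities as nodes were removed from the scale-free model\cite{ba}: the relative size $S$ of the largest cluster, and the average shortest path length $d$, which they call the diameter. The theory that grew out of their work falls into two classes. The first treats random networks with a prescribed degree distribution $P(k)$. If nodes of degree $k$ are kept with probability $r_k$, such a network retains a giant cluster exactly when\cite{callaway,cohen,janson,pandey}
\begin{equation}
\sum_k k(k-1)\,r_kP(k)>\langle k\rangle . \label{unc}
\end{equation}
This criterion ignores the correlations created by growth.

The second class treats growing networks. Their thresholds under independent failures are known\cite{br,dm,hazra}, as are their distances when intact\cite{brdiam,zhu,dmm}, but attacks have been solved for removal by age. Bollob\'as and Riordan\cite{br} proved that, when each node brings $m$ links, the critical fraction of oldest nodes is $(m-1)/(m+1)$. Eckhoff and M\"orters\cite{em}, in a variant with random out-degrees, estimated the failure threshold after the oldest nodes are removed and proved a logarithmic lower bound on distances, without a matching upper bound. Recent work extends removal by age to networks with node turnover\cite{mann}. Removal by degree is harder, because the fate of a node depends on the very links whose connectivity is being measured.

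We use the sequential form of the scale-free model, with parameters $m\ge2$ and $\delta>-m$. Nodes $1$ and $2$ are joined by $m$ links. Each node $j=3,\dots,N$ sends $m$ links one after another, and each link points to a node $i<j$ with probability proportional to $k_i+\delta$, where $k_i$ is the current degree. Multiple links are allowed, and paths ignore the direction of links. The degree exponent is $\gamma=3+\delta/m$, and $\delta=0$ is the Barab\'asi-Albert (BA) model. We write
$$a=m+\delta,\qquad \alpha=a/m,\qquad b=m(1+\alpha),$$
and call $u_i=(i/N)^{1/(1+\alpha)}$ the {\it position} of node $i$.

The attack removes the $\lfloor fN\rfloor$ nodes with the highest degrees in the intact network, breaking ties at random. Each remaining node then fails independently with probability $1-p$. The nodes left are the {\it survivors}, and $d$ is the average distance between two nodes of their largest cluster.

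{\it Attack tolerance---} Let $(\kappa)_q=\kappa(\kappa+1)\cdots(\kappa+q-1)$, and let
$$\omega_\kappa(q;u)=\frac{(\kappa)_q}{q!}\,u^\kappa(1-u)^q,\qquad q=0,1,\dots$$
be the negative binomial distribution. The limiting degree distribution is $P(k)=\int_0^1(1+\alpha)u^\alpha\omega_a(k-m;u)\,du$. Define the cutoff degree $K$ and $r\in(0,1]$ by $1-f=\sum_{k<K}P(k)+rP(K)$. Put $r_k=1$ for $k<K$, $r_K=r$, and $r_k=0$ for $k>K$. The attack enters through the finite sums
$$R_j(u)=\sum_{q\ge0} r_{m+j+q}\,\omega_{a+j}(q;u),\qquad j=0,1,2 .$$
With
$$A=\alpha(a+1)u^{\alpha-2}R_2,\qquad B=a\,u^{-1}R_1,\qquad C=(m-1)u^{-\alpha}R_0,$$
consider the Riccati equation
\begin{equation}
\lambda\,\frac{dz}{du}=A+2Bz+Cz^2,\qquad z(0)=0. \label{ric}
\end{equation}
We define $\nu(f)$ as the largest $\lambda>0$ for which $z$ diverges at some $u\le1$, and set $\nu(f)=0$ if there is none.

{\bf Theorem 1.} {\it Fix $m\ge2$, $\delta>-m$, $0<f<1$ and $0<p\le1$. The following limits hold in probability as $N\to\infty$.

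(i) The size of the largest cluster, divided by $N$, tends to the number $S$ given by Eq.~(\ref{size}). The second largest cluster has size $o(N)$. Moreover, $S>0$ if and only if $p\nu(f)>1$.

(ii) If $p\nu(f)>1$, then
\begin{equation}
\frac{d}{\ln N}\longrightarrow\frac{1}{\ln[p\nu(f)]}. \label{diam}
\end{equation}
The same limit holds for the distance between two random nodes of the largest cluster. With probability tending to one, the greatest distance within any cluster is $O(\ln N)$.

For $p=1$, the critical fraction $f_c$ is the unique root of $\nu(f_c)=1$.}

Thus $\nu(f)$ fixes the fragmentation threshold, the diameter, and the error tolerance that remains after an attack, $p_c=1/\nu(f)$. For the BA model we can be more explicit.

{\bf Theorem 2.} {\it Let $\delta=0$ and $p=1$.

(i) For $m=2$, we have $51/350\le f_c\le53/350$.

(ii) For every $m\ge2$,
$$f_c<f^*:=\frac{m(m+1)}{(m+2)(m+3)}<\frac{m-1}{m+1}.$$
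The Erd\H{o}s-R\'enyi network of mean degree $2m$ still has a giant cluster after its most connected fraction $f^*$ is removed.

(iii) As $f\to0$, $\ \nu(f)\sim\ln(1/f)\big/\ln\frac{m+1}{m-1}$.}

Part (i) concerns the parameters simulated in Ref.~\cite{ajb}. For them, $k(k-1)P(k)=1,\frac65,\frac65,\frac87$ at $k=2,\dots,5$, so Eq.~(\ref{unc}) would give $f_c=0.17$. The correlations due to growth therefore make this network strictly more fragile. Part (ii) shows, for every $m$, that the degree attack destroys the BA network before it destroys the exponential network, and that it is strictly stronger than the attack by age. Part (iii) shows that the coefficient in Eq.~(\ref{diam}) rises from zero as steeply as $1/\ln\ln(1/f)$.

We now turn to the proofs. Failures replace $r_k$ by $pr_k$, which multiplies $R_j$, $A$, $B$, $C$ and $\nu$ by $p$. {\it We absorb this factor into the notation}, so that the criterion reads $\nu>1$. The letter $c$ denotes positive constants independent of $N$, and whp means with probability tending to one.

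{\it Growth rate---} Each $R_j$ is $u^{a+j}$ times a polynomial, and $a\ge2\alpha$. Hence $A$, $B$ and $C$ are continuous on $[0,1]$, even after division by $u^\alpha$. The substitution $z=G/H$ relates Eq.~(\ref{ric}) to the linear system
\begin{equation}
\lambda G'=BG+AH,\qquad \lambda H'=-CG-BH. \label{lin}
\end{equation}

{\bf Lemma 1.} {\it The function $\nu(f)$ is continuous, vanishes exactly when $K\le m+1$, and is strictly decreasing where positive. For $p=1$ and small $f$ it exceeds $1$. Furthermore:

(i) If $\nu>0$, then Eq.~(\ref{lin}) with $\lambda=\nu$ has a solution with $G(0)=H(1)=0$, both functions being positive elsewhere on $[0,1]$. It satisfies $g(u):=G/u^\alpha=O(u^{a+1})$ and $h(u):=H/(1-u)=O(1)$.

(ii) If $\lambda>\nu$, then for some $\epsilon>0$, Eq.~(\ref{lin}) with coefficients $A+\epsilon$, $B+\epsilon$, $C+\epsilon$ has a solution with $G,H>0$ on all of $[0,1]$.}

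{\it Proof.} Put $z=\tan\phi$, so that
$$\lambda\phi'=A\cos^2\phi+2B\sin\phi\cos\phi+C\sin^2\phi .$$
Since $C>0$ on $(0,1]$, the angle crosses $\pi/2$ only upwards. Divergence is therefore equivalent to $\phi(1)\ge\pi/2$, and $\phi(1)$ depends continuously on $\lambda$, the coefficients and the initial value.

If $K\le m+1$, then $A\equiv0$, $z\equiv0$ and $\nu=0$. Otherwise $A,C>0$ on $(0,1]$, so $z$ diverges for small $\lambda$ and stays finite for large $\lambda$. By comparison of solutions, decreasing $\lambda$ or $f$ moves the point of divergence strictly to the left. Thus $\phi(1)-\pi/2$ has the sign of $\nu-\lambda$. This gives the continuity and strict monotonicity of $\nu$.

For $p=1$ and $f\to0$, the $R_j$ tend to $1$ uniformly on each interval $[u_0,1]$ with $u_0>0$. When $R_j=1$ and $\lambda=1$, the function $y=u^{1-\alpha}z$ obeys $uy'=\alpha(a+1)+(2a-\alpha+1)y+(m-1)y^2$. Started from zero at a small $u_0$, it diverges before $u=1$. Hence $\nu>1$ for small $f$.

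For (i), take $G(0)=0$ and $H(0)=1$. Since $z$ diverges exactly at $u=1$, that is the first zero of $H$. Gronwall's inequality gives $G(u)\le c\int_0^uA=O(u^{a+\alpha+1})$, and $h$ is bounded because $H'$ is. For (ii), the perturbed Riccati equation with $z(0)=\epsilon$ has a finite solution on $[0,1]$ when $\epsilon$ is small. Take $H=\exp\{-\lambda^{-1}\int_0^u[(C+\epsilon)z+B+\epsilon]\}$ and $G=zH$. $\Box$

{\it Local structure---} We use one external theorem about the model. It is due to Berger {\it et al.}\cite{berger} and, in the form needed here, to Garavaglia {\it et al.}\cite{gara} (their model D). For any fixed radius, the empirical distribution of neighborhoods, marked with the positions of their nodes, converges in probability to that of the P\'olya point tree.

In that tree a node at $u$ has a Gamma distributed strength $\Gamma$, and it receives links from a Poisson process of intensity $\Gamma/u$ on $(u,1)$. Integrating out $\Gamma$ gives the following description, in which a {\it stub} is a link whose far end has not yet been examined.

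\begin{itemize}
\item The root has position density $(1+\alpha)u^\alpha$. It has $m$ outgoing stubs and $q\sim\omega_a(\cdot\,;u)$ incoming stubs. Its degree is $m+q$.
\item An outgoing stub at $v$ leads to a node at $u<v$ with density $\alpha u^{\alpha-1}/v^\alpha$. This node has $m$ outgoing stubs and $q\sim\omega_{a+1}(\cdot\,;u)$ incoming stubs. Its degree is $m+1+q$.
\item An incoming stub at $u$ leads to a node at $v$ uniform on $(u,1)$. This node has $m-1$ outgoing stubs and $q\sim\omega_a(\cdot\,;v)$ incoming stubs. Its degree is $m+q$.
\end{itemize}

To break ties, give node $i$ the score $k_i+U_i$, where the $U_i$ are independent and uniform on $(0,1)$. The score at which the attack stops converges in probability to $K+r$. The surviving neighborhoods therefore converge to the branching process in which a node of degree $k$ is kept with probability $r_k$, and a removed node has no stubs.

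Let $S$ be the probability that this process is infinite. Put $\Psi_j(u,s)=\sum_qr_{m+j+q}\,\omega_{a+j}(q;u)s^q$. The extinction probabilities $X$ and $Y$ of outgoing and incoming stubs are the smallest nonnegative solution of
\begin{eqnarray*}
1-X(v)&=&v^{-\alpha}\int_0^v\alpha u^{\alpha-1}\left[R_1(u)-X(u)^m\Psi_1(u,Y(u))\right]du,\\
1-Y(u)&=&(1-u)^{-1}\int_u^1\left[R_0(v)-X(v)^{m-1}\Psi_0(v,Y(v))\right]dv,
\end{eqnarray*}
and
\begin{equation}
S=\int_0^1(1+\alpha)u^\alpha\left[R_0(u)-X(u)^m\Psi_0(u,Y(u))\right]du. \label{size}
\end{equation}

Branching processes with these two kinds of stubs also underlie Refs.~\cite{br,dm,hazra,em}. We analyze ours by means of a cut at a position $\theta\in(0,1)$. An outgoing stub above $\theta$ that leads below $\theta$ is a {\it tail}. An incoming stub below $\theta$ that leads above $\theta$ is a {\it head}. The descendants of any tail have the same law as those of an outgoing stub at $\theta$. Let $M_n$ be the expected number of tails in the $n$th generation of these descendants.

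{\bf Lemma 2.} {\it We have $S>0$ if and only if $\nu>1$. If $\nu>1$, then $\limsup M_n^{1/n}\ge\nu$. In that case, almost surely when the process is infinite, it has infinitely many heads and its number of tails per generation is unbounded.}

{\it Proof.} Suppose first that $\nu>0$, so that $r_m,r_{m+1},r_{m+2}>0$. Give weight $g(v)$ to an outgoing stub at $v$, and weight $h(u)$ to an incoming stub at $u$. We have $q\,\omega_\kappa(q;u)=\kappa u^{-1}(1-u)\,\omega_{\kappa+1}(q-1;u)$. The expected total weights of the children of the two kinds of stubs are thus
\begin{equation}
v^{-\alpha}\int_0^v(BG+AH)=\nu g(v),\qquad (1-u)^{-1}\int_u^1(CG+BH)=\nu h(u). \label{eig}
\end{equation}
We also need three observations.

(a) An outgoing stub at $v$ has an incoming child with probability at least $cv^{a+1}$, and hence at least $c\,g(v)$. It suffices that it lead to a survivor of degree $m+2$ in $(v/4,v/2)$.

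(b) Any incoming stub has, with probability at least $c$, a tail among its children and a head among its grandchildren. Indeed, it leads to a survivor of degree $m$ above $\theta$ with probability at least $(1-\theta)\theta^ar_m$. An outgoing stub of that node is a tail with probability at least $\theta^\alpha$. Now apply (a) with $v=\theta$. The resulting incoming stub is a head with probability at least $1-\theta$.

(c) An infinite process almost surely contains infinitely many incoming stubs. Indeed, an outgoing stub at $v$ has outgoing children at $u<v$ with mean density $B(u)(u/v)^\alpha\le B(u)$. It therefore starts on average at most $(\int_0^1B)^n/n!$ chains of $n$ outgoing stubs, and no such chain is infinite.

By Eq.~(\ref{eig}), generation $n$ below an outgoing stub at $\theta$ has expected weight $\nu^ng(\theta)$. By (a), (b) and the boundedness of $h$, it follows that $M_{n+1}+M_{n+2}\ge c\nu^n$.

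If $\nu>1$, choose $n$ with $M_n>1$. Passing from each tail to the tails $n$ generations below it defines a supercritical Galton-Watson process, so $S>0$. By (b), each incoming stub has probability at least $c$ of producing a head, and of starting such a process that grows without bound. Observation (c) and L\'evy's zero-one law give the last assertions of the lemma.

If $0<\nu\le1$, examine the stubs one at a time in breadth-first order. By Eq.~(\ref{eig}), the total weight of the waiting stubs is a nonnegative supermartingale, so it converges. By (b) and (c) with $\theta=1/2$, an infinite process contains infinitely many outgoing stubs above $1/2$. Each of them leads to a removed node with probability at least $c$, and this lowers the weight by at least $\min_{[1/2,1]}g>0$. Such drops would occur infinitely often, contradicting convergence. Hence $S=0$.

Finally, if $\nu=0$, decrease $f$ until $0<\nu\le1$. This cannot decrease $S$, so again $S=0$. $\Box$

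{\it Counting paths---} The local limit says nothing about paths of length $\ln N$. As in Refs.~\cite{dmm,em}, we bound distances from below by counting paths. Here the count must include the condition that no node on the path becomes a hub.

Fix small $\eta,\epsilon'>0$. Call node $i$ {\it admissible} if $i>N^\eta$, its score is at most $K+r+\epsilon'$, and it does not fail. A {\it slot} $s$ is one of the $m$ link choices of a node $j$. It has position $u_s=u_j$, and its attachment probabilities have the deterministic denominator $T_s=bj+O(1)$. Thus
\begin{equation}
\sum_{s\ {\rm after}\ j}T_s^{-1}=-\ln u_j+O(1/j). \label{harm}
\end{equation}
Every slot after $i$ points to $i$ with conditional probability at least $a/T_s$. For $i\le N^\eta$ this gives ${\rm E}\,2^{-k_i}\le cN^{-a(1-\eta)/(2+2\alpha)}$. If $\eta$ is small, a union bound shows that whp all these nodes have degree above $K+1$. Hence whp every survivor is admissible.

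{\bf Lemma 3.} {\it Let $\lambda>\nu$, and let $\epsilon'$ be small enough. Uniformly for $1\le\ell\le(\ln N)^2$:

(i) any given sequence of $\ell+1$ distinct nodes forms a path of admissible nodes with probability at most $(c/N)^\ell$;

(ii) the expected number of such paths is at most $cN\lambda^\ell$.}

{\it Proof.} For each node $i$ of the sequence, prescribe the complete set $Q_i$ of slots that point to it, with $|Q_i|\le K+1$. The prescribed slots contribute the probability factor $\prod_i(a)_{|Q_i|}\prod_{s\in Q_i}T_s^{-1}$.

Every other slot $s$ contributes $1-w_s/T_s\le e^{-w_s/T_s}$. Here $w_s$ is $a$ times the number of nodes of the sequence older than the sender of $s$, plus the number of earlier prescribed slots. Extending the product of these exponentials to all slots changes it by a factor $\exp O(\ell^2N^{-\eta})$. By Eq.~(\ref{harm}) and $j=Nu_j^{1+\alpha}$, the prescription has probability at most
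\begin{equation}
(1+o(1))\prod_i\Big[(a)_{|Q_i|}\,u_i^a\prod_{s\in Q_i}\frac{1}{bNu_s^\alpha}\Big]. \label{lists}
\end{equation}

We now sum over the sets $Q_i$. Comparison with an integral gives $\sum_{s\ {\rm after}\ i}(bNu_s^\alpha)^{-1}\le1-u_i$. Let a tilde denote quantities computed with the cutoff $K+r+\epsilon'$. A node at $u$ that receives $j$ links of the path contributes at most
$$\sum_q\tilde r_{m+j+q}\,(a)_{j+q}\,u^a\frac{(1-u)^q}{q!}=(a)_j\,u^{-j}\tilde R_j(u).$$
A node that sends one link of the path contributes a further $m/(bNu^\alpha)$, and one that sends two contributes $m(m-1)/(bNu^\alpha)^2$.

The probability of the path is therefore at most $(1+o(1))(bN)^{-\ell}$ times a product of node factors. An end node has factor $a\tilde R_1/u$ or $m\tilde R_0/u^\alpha$. An interior node has factor $mu^{-\alpha}\tilde A$, $mu^{-\alpha}\tilde B$ or $mu^{-\alpha}\tilde C$, according as it is older than both, one or neither of its neighbors on the path. All these factors are bounded, which proves (i).

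For (ii), take $\epsilon$, $G$ and $H$ from Lemma 1(ii). We have $\int_{u_{i-1}}^{u_i}u^\alpha du=m/(bN)$. For small $\epsilon'$ and large $N$, uniform continuity then gives
$$\frac{m}{bN}\,u_i^{-\alpha}\tilde A(u_i)\le\int_{u_{i-1}}^{u_i}(A+\epsilon)\,du,$$
and likewise for $B$ and $C$. Sum over the nodes of the path, and drop the order constraints on its two ends. The expected number of paths is at most $cN[G_{\ell-1}(1)+H_{\ell-1}(0)]$, where $G_0=H_0=1$ and
\begin{eqnarray*}
G_{n+1}(v)&=&\int_0^v[(B+\epsilon)G_n+(A+\epsilon)H_n],\\
H_{n+1}(u)&=&\int_u^1[(C+\epsilon)G_n+(B+\epsilon)H_n].
\end{eqnarray*}
Here $G_n$ counts continuations that begin with a step to an older node, and $H_n$ those that begin with a step to a younger one. This recursion is monotone, and it maps the positive pair $(G,H)$ to a pair bounded by $\lambda(G,H)$. Hence $G_n,H_n\le c\lambda^n$. $\Box$

{\it Rewiring across a cut---} It remains to show that locally large clusters join, and that they do so by short paths. Adding a few random links would change the degrees, and with them the targets of the attack. Instead we rewire links in a way that preserves both the degrees and the law of the network.

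A complete growth history has probability $\prod_i(a)_{k_i-m}/\prod_sT_s$, which depends only on the final degrees. This known property connects the model with the random ordered graphs of Karrer and Newman\cite{karrer}. Fix $\theta$, and cut each link that joins a node above $\theta$ to a node at or below $\theta$ into a tail and a head. Number the heads at each node in random order.

Let ${\cal F}$ record the uncut links, the tails, the heads, the $U_i$ and the failures. Every pairing of tails with heads gives a legal history with the same degrees, and each such history arises from equally many pairings. Therefore {\it given ${\cal F}$, the survivors are fixed and the pairing is uniform}. Whp there are between $cN$ and $mN$ tails, and all survivors have degree at most $K+1$. We work on this event and reveal the pairs one at a time.

Call a survivor $x$ {\it fertile} if a breadth-first search from $x$ through survivors, stopped at some depth at most $\rho$, leaves at least $L$ unpaired tails on its last layer. Let $\nu>1$. By Lemma 2 and local convergence, for any $L$ and $\zeta>0$ we can choose $\rho$ so that whp at least $(S-\zeta)N$ nodes are fertile.

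{\bf Lemma 4.} {\it Let $1<\lambda<\nu$. There are $\epsilon>0$ and numbers $\zeta_L\to0$ with the following property. Let $x$ be a uniformly chosen node. Except with probability $\zeta_L+o(1)$, if $x$ is fertile then its search can be continued until the set $W$ of visited survivors carries at least $\epsilon N$ unpaired tails, while lying within distance $\ln N/\ln\lambda+\rho+O(1)$ of $x$. Every surviving end of a revealed pair belongs to $W$.}

{\it Proof.} By Lemma 2, choose $n$ with $M_n>6\lambda^n$. To {\it probe} an unpaired tail, we reveal its partner and continue through survivors to distance $n$ from the node of the tail, revealing further partners as needed. The offspring of the probe are the unpaired tails on its last layer, and its gain $\xi$ is their number.

If the probe arrives at an already visited survivor, we abort it at once, give it no offspring, and set $\xi=-1$. Only an aborted probe can use up a tail that is waiting to be probed, and it uses up at most one. The number of nodes and pairs in a probe, and $|\xi|$, are bounded by a constant $D$.

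Consider first a probe of a uniformly chosen tail, with nothing revealed in advance. By local convergence, the average of its gain over all tails converges in probability to $M_n$. The gain is bounded, so its conditional mean given ${\cal F}$ also converges in probability to $M_n$.

Now suppose that at most $3D\epsilon N$ nodes and pairs have been revealed. Each new partner is uniform on a set that omits $O(\epsilon N)$ elements. Since survivors have bounded degree, only $O(\epsilon N)$ heads and tails lie within $n$ uncut surviving links of a visited node. A probe can thus be coupled to the one just considered so that their gains differ with probability $O(\epsilon)$. The implied constants do not depend on $\epsilon$. For small $\epsilon$, and for ${\cal F}$ in a set of probability $1-o(1)$, every such probe has conditional mean gain at least $5\lambda^n$.

Start with $L$ of the tails found from $x$, and probe generation by generation. In a generation of size $Z$, the number $J$ of probes performed lies between $Z/2$ and $Z$. The size of the next generation is at least their total gain. By Azuma's inequality and a union bound over $J$, this gain is at least $4\lambda^nJ\ge2\lambda^nZ$, except with probability $O(e^{-cZ})$.

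We stop at the first generation with $Z\ge\epsilon N$. Until then the sizes at least double, so the bound $3D\epsilon N$ is respected. The failure probabilities sum to $\zeta_L=O(\sum_{t\ge0}e^{-c2^tL})$. If we stop at generation $t$, then $\lambda^{n(t-1)}<N$. The probes thus add at most $nt\le\ln N/\ln\lambda+n$ to the distance from $x$. $\Box$

We call $W$ a {\it core}. Given a core, run a breadth-first search from any survivor $y$ until it reaches $W$ or exhausts its cluster. Whenever it reveals the partner of a head, that partner belongs to $W$ with probability at least $\epsilon/m$. Hence
\begin{equation}
{\rm Prob}(\mbox{the search reveals the partners of more than $t$ heads})\le(1-\epsilon/m)^t. \label{hit}
\end{equation}

{\it Giant cluster and diameter---} We can now prove Theorem 1. Let $s_1\ge s_2\ge\dots$ be the cluster sizes divided by $N$. We pass from pairs of nodes to cluster sizes as in Ref.~\cite{local}. By local convergence, the fraction of nodes in clusters of size at least $k$ tends to a limit, which decreases to $S$ as $k\to\infty$. Consequently, up to errors that vanish in probability,
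\begin{equation}
s_1+s_2\le S,\qquad \sum_is_i^2\le S s_1. \label{upper}
\end{equation}
Together with Lemma 2, this settles the case $\nu\le1$.

Let $1<\lambda<\nu$ and $\zeta>0$, and choose nodes $x$ and $y$ independently and uniformly. Take $L$ and $t$ so large that $\zeta_L$ and the bound (\ref{hit}) are below $\zeta$. By Lemma 2 there is a constant $\rho'$ for which whp at least $(S-\zeta)N$ nodes $y$ have the following property: the surviving ball of radius $\rho'+1$ around $y$ is a tree, with more than $t$ heads leading away from $y$ at depths below $\rho'$. If such a node is farther than $\rho'+1$ from $W$, its search reveals the partners of all these heads. Lemma 4 and Eq.~(\ref{hit}) therefore give
$${\rm Prob}\left({\rm dist}(x,y)\le\frac{\ln N}{\ln\lambda}+O(1)\right)\ge(S-\zeta)^2-2\zeta-o(1).$$

The probability that $x$ and $y$ are connected is ${\rm E}\sum_is_i^2$. Since $\zeta$ is arbitrary, Eq.~(\ref{upper}) forces $s_1\to S$ and $s_2\to0$ in probability. This proves part (i). It also shows that, for every $\sigma>0$, whp all but $o(N^2)$ connected pairs lie within distance $(1+\sigma)\ln N/\ln\nu$.

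Conversely, take $\lambda>\nu$. By Lemma 3(ii), the expected number of pairs joined by an admissible path shorter than $(1-\sigma)\ln N/\ln\lambda$ is $O(N^{2-\sigma})$. This proves the limit for a random pair in the largest cluster. To obtain it for the average $d$, it suffices to show that whp every shortest path has length $O(\ln N)$.

We first show that, for a fixed cut $\theta$, whp every shortest path crosses the cut $O(\ln N)$ times. Suppose a core has been built. Apply Eq.~(\ref{hit}) with $t=\lceil(2m/\epsilon)\ln N\rceil$. A union bound shows that whp no search, from any node, reveals the partners of more than $t$ heads.

Consider a shortest path from $y$ to $y'$. Among its first ${\rm dist}(y,W)-1$ steps, every upward crossing uses a head whose partner the search from $y$ reveals. Crossings alternate in direction, so these steps contain at most $2t+1$ crossings. The same holds from the end $y'$. If the cluster does not contain $W$, this covers the whole path. Otherwise the number of remaining steps is at most two more than the greatest distance between nodes of $W$, which is $O(\ln N)$.

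The constant in this bound does not depend on $\zeta$. The probability that the bound fails and $x$ is fertile is at most $\zeta+o(1)$. Given the network, $x$ is whp fertile with probability at least $S-\zeta$. So the bound fails with probability at most $\zeta/(S-\zeta)+o(1)$, and $\zeta$ is arbitrary.

Finally, divide the nodes by age into $J$ blocks of nearly equal size, and let $\ell=\lceil2\log_2N\rceil$. By Lemma 3(i), the expected number of admissible paths of length $\ell$ with at least half of their steps inside blocks is at most
$$N\,2^\ell\,(2N/J)^{\ell/2}N^{\ell/2}(c/N)^\ell=N\big(2c\sqrt{2/J}\big)^\ell .$$
This tends to zero for a large constant $J$. Thus whp, in every $\ell$ consecutive steps of a surviving path, at least half cross one of the $J-1$ cuts between blocks. A shortest path has only $O(\ln N)$ such crossings, so its length is $O(\ln N)$. This proves part (ii). The statement about $f_c$ follows from Lemma 1. $\Box$

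{\it Locating the threshold---} We now prove Theorem 2. For $\delta=0$, the fraction of nodes with degree at least $k$ is $m(m+1)/[k(k+1)]$, and Eq.~(\ref{ric}) becomes
\begin{equation}
\lambda u\,\frac{dz}{du}=(m+1)R_2+2mR_1z+(m-1)R_0z^2. \label{ba}
\end{equation}

For part (i), take $m=2$, $\lambda=1$ and $K=5$, so that $f=\frac15-\frac{2r}{35}$. In the variables $t=(1-u)/u$ and $w=1/z$, the left side of Eq.~(\ref{ba}) minus its right side equals $z^2(1+t)^{-5}{\cal D}_r[w]$, where
\begin{eqnarray*}
{\cal D}_r[w]&=&(1+t)^6\frac{dw}{dt}-3[1+(1+4r)t]\,w^2-4[1+5t+(4+6r)t^2]\,w\\
&&-\,[1+5t+10t^2+(6+4r)t^3].
\end{eqnarray*}
We use two polynomial trial functions $w$. For both, $1/w$ vanishes at $u=0$, is smooth on $[0,1)$, and diverges at $u=1$.

For $r=19/20$ and $w=t+\frac32t^2+2t^3+\frac13t^4$, expansion gives
\begin{eqnarray*}
-60\,t^{-3}{\cal D}_r[w]&=&460-691t+196t^2-704t^3+1020t^4+332t^5+16t^6\\
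&=&9(10t^2-4t-3)^2+(379-907t+592t^2)\\
&&+\,16t^3+120t^4+332t^5+16t^6 .
\end{eqnarray*}
This is positive for $t>0$, because $907^2<4\cdot379\cdot592$. Thus $1/w$ is a subsolution, and $z\ge1/w$ diverges at or before $u=1$. Hence $\nu(51/350)\ge1$.

For $r=17/20$ and $w=t+\frac85t^2+2t^3$ we find, with exact decimal coefficients,
\begin{eqnarray*}
{\cal D}_r[w]&=&0.2\,t+t^2(0.8-4.6\,t+7t^2)+t^4(1.84-4.592\,t+4t^2)\\
&&+\,t^6(9.72-13.6\,t+6t^2).
\end{eqnarray*}
All three quadratics have negative discriminant. Thus $1/w$ is a supersolution, and $z\le1/w$ is finite on $[0,1)$. Hence $\nu(53/350)\le1$, which proves (i).

For part (ii), note that $f^*$ is the fraction of nodes with degree at least $m+2$. Lemma 1 gives $\nu(f^*)=0$, so $f_c<f^*$. The inequality $f^*<(m-1)/(m+1)$ reduces to $m^2>3$.

The Erd\H{o}s-R\'enyi network is uniform given its degrees, so Eq.~(\ref{unc}) applies to it, with $P(k)$ the Poisson law of mean $2m$. For $m=2$ it gives the threshold $\frac45-\frac{359}{15}e^{-4}>0.36$, whereas $f^*=0.3$. For $m\ge3$, let $F_m$ be the Poisson probability that $k\le m+1$. At $f^*$, the left side of Eq.~(\ref{unc}) is at least $(m+1)(m+2)(1-f^*-F_m)$. This exceeds $2m$ provided that
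$$F_m<\frac{2m^2+4m+6}{(m+1)(m+2)(m+3)}.$$
For $m=3$ the condition reads $115e^{-6}<0.3$, which holds.

For $m\ge4$ it suffices to show $F_m\le2/(m+4)$. A geometric series bounds $F_m$ by $\beta_m=\frac{2m}{m-1}e^{-2m}(2m)^{m+1}/(m+1)!$. We have $\beta_4<1/4$ and
$$\frac{\beta_{m+1}}{\beta_m}\le2e^{-2}\left(1+\frac1m\right)^{m+1}<0.83<\frac{m+4}{m+5},$$
so induction proves (ii).

For part (iii), $R_j(u)$ lies between the probabilities of at least $m+j$ successes in $K-1$ and in $K$ trials with success probability $u$. Hence $R_j\le\min(1,Ku)$. Also, for each $\epsilon>0$ there is an $L$ such that $R_j\ge1-\epsilon$ when $u\ge L/K$. Put
$$I=\int_0^\infty\frac{dz}{(m+1)+2mz+(m-1)z^2}=\frac12\ln\frac{m+1}{m-1}.$$
Separating variables in Eq.~(\ref{ba}) on $[L/K,1]$ gives $\nu I\ge(1-\epsilon)\ln(K/L)$, so $\nu\to\infty$. At $\lambda=\nu$, the bound $R_j\le Ku$ gives $\phi(1/K)=O(1/\nu)$. Divergence at $u=1$ then requires $\nu(I-o(1))\le\ln K$. Thus $\nu\sim I^{-1}\ln K$, and $f\sim m(m+1)/K^2$ proves (iii). $\Box$

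In summary, the fragmentation threshold, the diameter and the remaining error tolerance of a growing scale-free network under attack all follow from Eq.~(\ref{ric}). The degree distribution alone does not determine them. For example, once only nodes of degree $m$ and $m+1$ remain, no survivor has two younger neighbors, and the network is fragmented however large $m$ is. For the BA degrees, Eq.~(\ref{unc}) would still predict a giant cluster at that point for every $m\ge5$. Our results concern a fixed fraction $f$ and an attacker who ranks the nodes once. The threshold of the growing network against an attacker who updates the ranking after each removal is not determined here.

\begin{references}
\bibitem{ajb} R. Albert, H. Jeong and A.-L. Barab\'asi, Error and attack tolerance of complex networks, Nature {\bf 406}, 378 (2000).
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, Science {\bf 286}, 509 (1999).
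\bibitem{callaway} D. S. Callaway, M. E. J. Newman, S. H. Strogatz and D. J. Watts, Network robustness and fragility: percolation on random graphs, Phys. Rev. Lett. {\bf 85}, 5468 (2000).
\bibitem{cohen} R. Cohen, K. Erez, D. ben-Avraham and S. Havlin, Breakdown of the Internet under intentional attack, Phys. Rev. Lett. {\bf 86}, 3682 (2001).
\bibitem{janson} S. Janson, On percolation in random graphs with given vertex degrees, Electron. J. Probab. {\bf 14}, 86 (2009).
\bibitem{pandey} R. van der Hofstad and M. Pandey, Connectivity of random graphs after centrality-based vertex removal, arXiv:2303.16596.
\bibitem{br} B. Bollob\'as and O. Riordan, Robustness and vulnerability of scale-free random graphs, Internet Math. {\bf 1}, 1 (2003).
\bibitem{dm} S. Dereich and P. M\"orters, Random networks with sublinear preferential attachment: the giant component, Ann. Probab. {\bf 41}, 329 (2013).
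\bibitem{hazra} R. S. Hazra, R. van der Hofstad and R. Ray, Percolation on preferential attachment models, arXiv:2312.14085.
\bibitem{brdiam} B. Bollob\'as and O. Riordan, The diameter of a scale-free random graph, Combinatorica {\bf 24}, 5 (2004).
\bibitem{zhu} R. van der Hofstad and H. Zhu, Logarithmic typical distances in preferential attachment models, arXiv:2502.07961.
\bibitem{dmm} S. Dereich, C. M\"onch and P. M\"orters, Typical distances in ultrasmall random networks, arXiv:1102.5680.
\bibitem{em} M. Eckhoff and P. M\"orters, Vulnerability of robust preferential attachment networks, Electron. J. Probab. {\bf 19}, no. 57 (2014).
\bibitem{mann} P. Mann and S. Dobson, Age-targeted failure in evolving networks with addition and deletion of vertices, arXiv:2609.18981.
\bibitem{berger} N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs, Ann. Probab. {\bf 42}, 1 (2014).
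\bibitem{gara} A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray, Universality of the local limit of preferential attachment models, arXiv:2212.05551.
\bibitem{karrer} B. Karrer and M. E. J. Newman, Random graph models for directed acyclic networks, Phys. Rev. E {\bf 80}, 046110 (2009).
\bibitem{local} R. van der Hofstad, The giant in random graphs is almost local, arXiv:2103.11733.
\end{references}

\end{document}
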